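\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}\renewcommand{\P}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}\newcommand{\bc}{\mathbf{c}}\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\cl}{cl}\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator*{\avg}{avg}

\title{Non-vanishing transversals and the minimum of a random dilate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g(m)$ be the least $n$ such that from any $m$ sets of $n$ integers one can pick one element each so that no non-empty subsequence of the chosen elements sums to zero. Beker recently showed that $g(m)=O(m(\log m)^2)$. We prove that $g(m)=O(m\log m(\log\log m)^3)$. The bound comes from showing that the expected minimum fractional part in a random dilate of any $n$ non-zero integers is $O(\log n(\log\log n)^3/n)$. This is best possible apart from the iterated logarithms, so it determines the exponent of the logarithm in a question of Beker.
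\end{abstract}

\maketitle

\section{Introduction}

A \emph{transversal} of sets $A_1,\ldots,A_m\subseteq\Z$ is a choice of elements $a_i\in A_i$. It is \emph{non-vanishing} if no non-empty subsequence of $(a_1,\ldots,a_m)$ has sum zero. Write $g(m)$ for the smallest $n$ such that a non-vanishing transversal exists whenever all $m$ sets have $n$ elements. The translates $B-b$, $b\in B$, of an $m$-element set $B$ show that $g(m)\geq m+1$, and Goddyn and Tarsi conjectured equality (see \cite[Conjecture 1.2]{AR} and \cite[Problem 6.1]{CL}). Alon and Ruzsa \cite{AR} proved that $g(m)\leq m\exp(O(\sqrt{\log m\log\log m}))$. The best upper bound so far is due to Beker \cite{B}.

\begin{theorem}[Beker]
$g(m)=O\bigl(m(\log m)^2\bigr)$.
\end{theorem}

We remove almost all of one logarithm.

\begin{theorem}\label{thm:g}
$g(m)=O\bigl(m\log m\,(\log\log m)^3\bigr)$.
\end{theorem}

Both earlier results rest on an upper bound for $\int_0^1\min_{a\in A}\{a\theta\}\,d\theta$, where $A$ consists of $n$ non-zero integers. Beker bounded this integral by $O((\log n)^2/n)$ and asked for its supremum over $A$ \cite[Section 7]{B}. As he observed, work of Broder, Charikar, Frieze and Mitzenmacher \cite{BCFM} shows that for $A=\{1,\ldots,n\}$ it is asymptotic to $3\log n/(\pi^2n)$. Our main result says that no set does much worse than this interval.

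\begin{theorem}\label{thm:main}
For every set $A$ of $n$ non-zero integers,
\[
\int_0^1\min_{a\in A}\{a\theta\}\,d\theta\ll\frac{\log n\,(\log\log n)^3}{n}.
\]
In particular, the supremum of the integral over all such $A$ is $(\log n)^{1+o(1)}/n$.
\end{theorem}

Section \ref{sec:outline} explains where the second logarithm comes from and states the intermediate results. These are proved in Sections \ref{sec:dil}--\ref{sec:spread} and combined in Section \ref{sec:end}. Section \ref{sec:rem} discusses what is left.

\subsection{Notation}
Implied constants are absolute, $n$ is sufficiently large, and $\ell=\log\log n$. The letters $p,q$ denote primes, $\nu_p$ is the $p$-adic valuation, $\omega$ counts distinct prime factors, and $\avg$ is an average over a finite set. We identify $\mathbb{R}/\Z$ with $[0,1)$ and put $e(x)=e^{2\pi ix}$.

For a finite-dimensional $\Q$-vector space $W$, let $\widehat W$ be the compact group of homomorphisms $\theta\colon W\to\mathbb{R}/\Z$, with Haar probability measure. A \emph{polynomial} on $\widehat W$ is a finite sum $\sum c_\xi e(\theta(\xi))$, and the $\xi$ are its \emph{frequencies}. Unless stated otherwise, $W=\Q$. We write $\theta/p$ for the homomorphism $a\mapsto\theta(a/p)$, which has the same law as $\theta$. When only finitely many rationals are involved, one may take $\theta(a)=\{a\theta\}$ with $\theta$ a uniform real number in $[0,D)$, for a sufficiently divisible integer $D$.

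\section{Outline of the argument}\label{sec:outline}

\subsection{The second moment approach}
For a finite set $A\subseteq\Q\setminus\{0\}$ put $f_A(\theta)=\min_{a\in A}\theta(a)$. For $A\subseteq\Z$, the integral in Theorem \ref{thm:main} is $\E f_A$. This quantity is unchanged when $A$ is multiplied by a non-zero rational, and can only increase on passing to a subset. Call $a$ a \emph{hit} at scale $t$ if $\theta(a)<t$, and let $\Omega_t$ be the event that $A$ contains no hit. Then
\[
\E f_A=\int_0^1\P(\Omega_t)\,dt.
\]

Alon and Ruzsa bound $\P(\Omega_t)$ by applying Chebyshev's inequality to the number of hits. Beker counts instead the reduced fractions responsible for the hits. He obtains $\E f_A\ll(\log n)/H(A)$, where $H(A)t$ is the mean of his count. The numerator is the number of dyadic scales $t$, and the interval shows that it is needed. The second logarithm appears because many elements of $A$ can share one fraction: $H(A)$ can be as small as $n/(\log n)^{1-o(1)}$ \cite[Section 7]{B}.

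\subsection{The new approach}
We supplement the count by non-linear test functions. These are built at a scale where few hits are expected, and are carried to larger scales by the observation that
\begin{equation}\label{eq:dilate}
\theta\in\Omega_{2Mt}\ \text{ and }\ p\leq2M\quad\Longrightarrow\quad\theta/p\in\Omega_t .
\end{equation}
Prime dilates were used for a related purpose by Knudsen \cite{Kn}. What makes \eqref{eq:dilate} effective here is the following near-orthogonality, in the spirit of the Daboussi--K\'atai criterion \cite{Ka}.

\begin{lemma}\label{lm:dil}
Suppose that $\Phi\in L^2(\widehat\Q)$ is within $\varepsilon$, in $L^2$, of a polynomial with at most $N$ terms. Then for every finite non-empty set $\cP$ of primes,
\[
\Var\Bigl(\avg_{p\in\cP}\Phi(\theta/p)\Bigr)\ll\frac{\log(2N)}{|\cP|}\,\E|\Phi|^2+\varepsilon^2 .
\]
\end{lemma}

To find such approximations we need some terminology. A \emph{relation of height at most $R$} among $v_1,\ldots,v_d\in W$ is a non-zero $\mathbf{k}\in\Z^d$ with $\sum k_iv_i=0$ and all $|k_i|\leq R$. If there is none, the tuple $\bv=(v_1,\ldots,v_d)$ is \emph{$R$-independent}. Put
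\[
\cl_R(\bv)=\Bigl\{\frac{k_1v_1+\cdots+k_dv_d}{k_0}: k_0,\ldots,k_d\in\Z,\ k_0\geq1,\ |k_i|\leq R\text{ for all }i\Bigr\}.
\]
A \emph{cell of complexity $Q$} on $\bv$, where $d\leq Q$, is a product of at most $e^Q$ indicators of events $\{\theta(b)\in I\}$, where each $I$ is an arc and each $b$ is a non-zero element of $\cl_{e^Q}(\bv)$.

\begin{proposition}\label{prop:cells}
There is an absolute constant $C\geq2$ with the following property. Let $F$ be a cell of complexity $Q\geq2$ on $\bv\in W^d$.
\begin{enumerate}
\item[(a)] $F$ is within $e^{-Q}$, in $L^2$, of a polynomial with at most $\exp(Q^C)$ terms.
\item[(b)] Suppose that $\bv'\in(W')^d$ has exactly the same relations of height at most $\exp(Q^C)$ as $\bv$. If $F'$ is the cell on $\bv'$ given by the same coefficients and arcs, then $|\E F-\E F'|\leq e^{-Q}$.
\end{enumerate}
\end{proposition}

The proof of Theorem \ref{thm:main} splits into two cases. In the first, half of $A$ lies in the closure of a short tuple. Part (b) then replaces this half by rationals of small height, to which the next result applies.

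\begin{proposition}\label{prop:height}
Let $\log n\leq Q\leq\exp(\sqrt{\log n})$. If $A$ consists of $n$ non-zero rationals whose numerators and denominators are at most $e^Q$ in absolute value, then $\E f_A\ll(\log n\log Q)/n$.
\end{proposition}

In the second case, half of $A$ forms a spread set. Here $A$ is \emph{$Q$-spread} if $|A\cap\cl_{e^Q}(\bv)|\leq|A|/Q$ for every tuple $\bv$ of at most $Q$ elements of $A$. For spread sets a sieve shows that $\P(\Omega_t)$ is very small already at a scale close to $(\log n)/n$. Lemma \ref{lm:dil} then handles all larger scales, thanks to the following fact about arbitrary sets.

\begin{proposition}\label{prop:void}
If $A$ consists of $n$ non-zero rationals and $1\leq nt\leq(\log n)^2$, then $1_{\Omega_t}$ is within $n^{-5}$, in $L^2$, of a polynomial with $N$ terms, where $\log N\leq\exp(O(\ell^2))$.
\end{proposition}

\begin{proposition}\label{prop:spread}
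There is an absolute constant $C_1$ such that every $\exp(C_1\ell^3)$-spread set $A$ of $n$ positive integers satisfies $\E f_A\ll(\ell^2\log n)/n$.
\end{proposition}

\section{Prime dilates}\label{sec:dil}

\begin{proof}[Proof of Lemma \ref{lm:dil}]
Let $\sum c_\xi e(\theta(\xi))$ be the projection of $\Phi$ onto the non-zero frequencies of the polynomial. It is within $\varepsilon$ of $\Phi-\E\Phi$. By Parseval's identity it is enough to show that
\[
\sum_{\xi\in\Q^\times}\Bigl|\sum_{p\in\cP}c_{p\xi}\Bigr|^2\ll|\cP|\log(2N)\sum_\xi|c_\xi|^2 .
\]
Let $\chi$ be a Haar-random character of $\Q^\times$, and put $X=\sum_{p\in\cP}\overline{\chi(p)}$ and $Y=\sum c_\xi\chi(\xi)$. The left-hand side equals $\E|XY|^2$. We have $\E|Y|^2=\sum|c_\xi|^2$, and $|Y|^2\leq N\sum|c_\xi|^2$ pointwise. The values $\chi(p)$ are independent and uniform on the unit circle, so Hoeffding's inequality gives $\P(|X|^2>u|\cP|)\leq4e^{-u/4}$. Split the expectation according to whether $|X|^2\leq8|\cP|\log(2N)$, using the mean of $|Y|^2$ in the first case and its pointwise bound in the second.
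\end{proof}

\section{The cells}\label{sec:cells}

We use the theorem of Linial, Mansour and Nisan \cite{LMN} in the following form \cite[Section 4.4]{OD}: a Boolean function given by a CNF of width $w$ has Fourier weight at most $\varepsilon$ above degree $O(w\log(2/\varepsilon))$. It extends to other product spaces (compare \cite{BOW}).

\begin{lemma}\label{lm:lmn}
On a finite product of probability spaces, let $F$ be a product of $\{0,1\}$-valued functions, each depending on at most $w$ coordinates. Let $F=\sum_SF_S$ be its Efron--Stein decomposition and let $0<\varepsilon<1$. Then $\sum_{|S|>k}\|F_S\|_2^2\leq\varepsilon^2$ for some $k\ll w\log(2/\varepsilon)$.
\end{lemma}

\begin{proof}
Sample two independent values of each coordinate. The restriction $h$ of $F$ to the resulting Boolean cube is a CNF of width $w$, and $\E\,\widehat h(T)^2=\sum_{S\supseteq T}2^{-|S|}\|F_S\|_2^2$. Hence
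$\sum_{|S|>k}\|F_S\|_2^2\leq2\,\E\sum_{|T|>k/2}\widehat h(T)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cells}]
\emph{Step 1: discarding the long relations.} Let $X_0=\exp(Q^{O(1)})$ be a parameter depending only on $Q$, to be taken large enough in Step 3. Among the numbers $T=X_0^2(d+1)^i$ with $0\leq i\leq d$, choose the least one for which the relations of height at most $T$ and those of height at most $(d+1)T$ span the same subspace $\Lambda\subseteq\Q^d$. Such a $T$ exists because the dimension can increase at most $d$ times.

Let $V=\Q^d/\Lambda$, let $\cM\subseteq V$ be the image of $\Z^d$, and let $\pi\colon V\to W$ be induced by $\mathbf{k}\mapsto\sum k_iv_i$. Among the images of the standard basis vectors choose a basis of $V$ of maximal absolute determinant. Let $|\xi|$ be the largest absolute value of a coordinate of $\xi$ in this basis. By Cramer's rule, all $d$ images have norm at most $1$. Say that $\xi$ has \emph{size} at most $X$ if $|\xi|\leq X$ and $b\xi\in\cM$ for some positive integer $b\leq X$. A sum of two such elements has size at most $2X^2$.

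Each $\xi\in\cM$ has a representative in $\Z^d$ with entries at most $|\xi|+dT$ in absolute value. Indeed, it has a rational representative with entries at most $|\xi|$, and we can round with respect to a basis of $\Lambda$ made of relations of height at most $T$. It follows that there are at most $\exp(Q^{O(1)})$ elements of size at most $X_0$. By the choice of $T$, it also follows that $\pi$ kills none of them except $0$.

The formula defining $F$ makes sense on $\widehat V$. Write it as $F=\prod_{i\leq N}(1-E_i)$, where $N\leq e^Q$ and $E_i$ is the indicator that $\theta(b_i)$ lies in some arc. Here $b_i\in V$ satisfies $|b_i|\leq de^Q$, and its order in $V/\cM$ is at most $e^Q$. For the rest of the proof, $\E$ and $\|\cdot\|_2$ refer to Haar measure on $\widehat V$. We write $\E'$ for the expectation at $\theta\circ\pi$ with $\theta$ Haar-random in $\widehat W$, which is the expectation we care about. Both measures make each $\theta(b_i)$ uniform. They agree on polynomials whose frequencies have size at most $X_0$.

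\emph{Step 2: approximation under Haar measure.} Let $0<\varepsilon<1$. We claim that $\|F-h\|_2\leq\varepsilon$ for a real polynomial $h$ whose supremum norm and frequency sizes are at most $\exp((Q+\log(1/\varepsilon))^{O(1)})$, uniformly in $X_0$.

The annihilator of $\cM$ is a product $\prod_pK_p$, where $K_p$ is dual to the $p$-primary part of $V/\cM$. On each coset of this group, every $E_i$ depends on at most $2Q$ coordinates, all with $p\leq e^Q$. The Efron--Stein component indexed by a set $S$ of primes is the projection onto the frequencies whose order in $V/\cM$ has prime support $S$. Lemma \ref{lm:lmn} shows that, at the cost of an error $\varepsilon/2$, we may keep only the components with $|S|\leq k$, where $k\ll Q\log(2/\varepsilon)$. The resulting function $h_1$ is bounded by $(2e^Q)^k$. Every frequency of $F$ is killed in $V/\cM$ by the least common multiple of the integers up to $e^Q$, so the frequencies of $h_1$ have order at most $e^{Qk}$.

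Next let $\beta_j$ be independent real random variables with $\E|\beta_j|\ll1/X$ and $\E e(y\beta_j)=0$ for $|y|>X$. For instance, take the density proportional to $(\sin(\pi Xx/2)/x)^4$. In our coordinates, $\beta(\xi)=\sum\beta_j\xi_j$ defines an element of $\widehat V$. We have $\P(F(\theta+\beta)\neq F(\theta))\ll d^2e^{2Q}/X$. If $X$ is a large multiple of $d^2e^{2Q}/\varepsilon^2$, then $h(\theta)=\E_\beta h_1(\theta+\beta)$ proves the claim.

\emph{Step 3: comparing the measures.} We follow Razborov's proof \cite{R} of Bazzi's theorem \cite{Baz}. Let $0<\eta<1$, and let $U$ be a polynomial with $0\leq U\leq1$. Suppose that $1/\eta$ and the frequency sizes of $U$ are at most $\exp(Q^{O(1)})$. Put $F_i=\prod_{j<i}(1-E_j)$, so that $F=1-\sum_iE_iF_i$. Step 2 gives polynomials $h_i$ with $\|F_i-h_i\|_2\leq\eta/(9N)$. The function $G=1-\sum_iE_ih_i$ satisfies $F\leq G^2$ everywhere and $\|G-F\|_2\leq\eta/9$. Thus $\E[G^2U]\leq\E[FU]+\eta/3$.

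Replace each $E_i$ in $G$ by a Fej\'er mean in the variable $\theta(b_i)$, of degree $\exp(Q^{O(1)})$. If the degree is large enough, this changes each of $\E[G^2U]$ and $\E'[G^2U]$ by at most $\eta/3$. It also turns $G^2U$ into a polynomial whose frequency sizes are at most $\exp(Q^{O(1)})$, uniformly in $X_0$. Taking $X_0$ larger than this bound, we get
\[
\E'[FU]\leq\E[FU]+\eta .
\]
The same argument applies to each cell $E_iF_i$. Since these cells sum to $1-F$ and $\E'U=\E U$, we conclude that
\begin{equation}\label{eq:compare}
\bigl|\E'[FU]-\E[FU]\bigr|\leq N\eta .
\end{equation}

For (b), take $U=1$ and $\eta=e^{-2Q}/2$. The quantity $\E F$ depends on $\bv$ only through $\Lambda$, which is determined by the relations of height at most $(d+1)^{d+1}X_0^2$.

For (a), take $h$ from Step 2 with $\varepsilon=e^{-Q}/2$, and let $B=1+2\|h\|_\infty$. Write $(F-h)^2=F(1-2h)+h^2$. Apply \eqref{eq:compare} with $\eta=e^{-2Q}/(6BN)$ to $U=1$ and to $U=(1-2h+B)/(2B)$. This gives $\E'(F-h)^2\leq e^{-2Q}$.
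\end{proof}

\section{Sets of small height}\label{sec:height}

In this section we prove Proposition \ref{prop:height}. With $C$ as in Proposition \ref{prop:cells}, set
\[
t_1=Q^{C+10}/n,\qquad P=Q^{3C+60}.
\]

\subsection{Preparing the set}
Keeping the more common sign, we may assume that the elements are positive. Write them as $v/b$ in lowest terms. For each power of two $M\in[Q^5,n]$, let $\cP_M$ consist of the $\lceil M/Q^4\rceil$ primes in $(M,2M]$ that divide the fewest of the products $vb$. These form an $O(Q^{-3})$ proportion of the primes in $(M,2M]$, and $\omega(vb)\leq3Q$. So by deleting $O(n/Q^2)$ elements we may assume that no prime in any $\cP_M$ divides any $vb$. Now $n/3\leq|A|\leq n$.

Consider the primes that divide some denominator, and either are at most $P$ or divide more than $n/P$ denominators. There are at most $3QP$ of them. Let $D_0$ be the part of the least common denominator supported on these primes, and multiply $A$ by $D_0$. The new elements $v/b$, again in lowest terms, have the following properties.
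\begin{itemize}
\item $b\leq e^Q$. Every prime factor of $b$ exceeds $P$ and divides at most $n/P$ denominators.
\item $\omega(v)\leq4QP$. Hence $v/\varphi(v)\ll\log Q$ and $S(v):=\sum_{p\mid v}\frac{\log p}{p-1}\ll\log Q$.
\item No prime in any $\cP_M$ divides $vb$.
\item The numbers $v$, $v/b$ and $v/q$ for $q\mid v$ lie in $\cl_{e^{2Q}}(D_0)$.
\end{itemize}

Regard $\theta$ as a uniform real number in $[0,D)$. Write $\theta=x+J$ with $x\in[0,1)$ and $J\in\Z$. A \emph{candidate} at scale $t$ is a pair $(z,b)$, where $z=u/v$ is a reduced fraction, $v/b\in A$ and $0\leq vx-u<tb$. It is \emph{realized} if $b\mid u+vJ$, and in that case $v/b$ is a hit. Define
\[
Z_t=\sum_{\text{candidates }(z,b)}\frac1b,\qquad H=\sum_{v/b\in A}\frac{\varphi(v)}{v}\gg\frac{n}{\log Q}.
\]
Then $Z_t$ depends only on $x$, and $\E Z_t=Ht$.

\subsection{The integrated variance}
For $d\in\N$ and $\alpha>0$, let $\chi_{d,\alpha}(x)$ count the integers $u$ with $0\leq x-u/d<\alpha$. Let $\chi^*_{d,\alpha}(x)$ count those coprime to $d$. Put $\Delta(y,y')=\min(y,y')-yy'$ and
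\[
\Psi(\alpha,\beta)=\alpha\log\alpha+\beta\log\beta-|\alpha-\beta|\log|\alpha-\beta| .
\]
We quote three facts from \cite[Appendix A, Sections 3 and 4]{B}. The first goes back to \cite{AR}. Throughout, $m=\lcm(k,k')$.
\begin{enumerate}
\item[(i)] $\Cov(\chi_{k,\alpha},\chi_{k',\beta})=\gcd(k,k')\,\Delta(\{m\alpha\},\{m\beta\})/m$.
\item[(ii)] For all small $\varepsilon>0$, with $c_0=1-\log(2\pi)<0$,
\[
\int_\varepsilon^\infty\Delta(\{\alpha t\},\{\beta t\})\frac{dt}{t^2}=\min(\alpha,\beta)\Bigl(\log\frac1\varepsilon+c_0\Bigr)-\frac{\Psi(\alpha,\beta)}2+\varepsilon\alpha\beta .
\]
\item[(iii)] Let $\Sigma_i(d,d')=\sum_{k\mid d,\,k'\mid d'}\mu(d/k)\mu(d'/k')\gcd(k,k')(\log m)^i$. Then $\Sigma_0(d,d)=\varphi(d)$ and $\Sigma_1(d,d)=\varphi(d)(\log d-S(d))$. For $d\neq d'$ we have $\Sigma_0(d,d')=0$ and $\Sigma_1(d,d')\geq0$.
\end{enumerate}

The covariance in (i) is at most $\gcd(k,k')\min(\alpha,\beta)$. This is the expected number of pairs $u/k=u'/k'$ counted by the product $\chi_{k,\alpha}\chi_{k',\beta}$. Consequently
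\begin{equation}\label{eq:pairs}
\text{the expected number of pairs $u/k\neq u'/k'$ counted by $\chi_{k,\alpha}\chi_{k',\beta}$ is at most $k\alpha k'\beta$.}
\end{equation}
By rescaling, \eqref{eq:pairs} also holds for positive rational $k,k'$ and the variable $\theta$.

\begin{lemma}\label{lm:var}
Let $V(t)=\Var(Z_t)/(Ht)^2$. Then $\int_{1/n}^\infty V(t)\,dt\ll(\log n\log Q)/n$. Moreover, $\E Z_t^2\leq3(nt)^2$ for $t\geq1/n$.
\end{lemma}

\begin{proof}
We have $Z_t=\sum_{v/b\in A}b^{-1}\chi^*_{v,tb/v}$. Pairs of candidates with the same fraction contribute $H_2t$ to $\E Z_t^2$, where
\[
H_2=\sum_v\frac{\varphi(v)}v\sum_{b,b':\ v/b,\,v/b'\in A}\frac1{\max(b,b')}\leq2H\leq2n .
\]
By \eqref{eq:pairs}, the other pairs contribute at most $(nt)^2$. This proves the second claim.

Write $\gamma=\min(\alpha,\beta)$, and note that $\Psi(m\alpha,m\beta)=m\Psi(\alpha,\beta)+2m\gamma\log m$. M\"obius inversion, (i) and (ii) give
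\[
\int_\varepsilon^\infty\Cov(\chi^*_{v,t\alpha},\chi^*_{v',t\beta})\frac{dt}{t^2}
=\Bigl(\gamma\log\frac1\varepsilon+\gamma c_0-\frac{\Psi(\alpha,\beta)}2\Bigr)\Sigma_0-\gamma\Sigma_1+\varepsilon\varphi(v)\varphi(v')\alpha\beta ,
\]
where $\Sigma_i=\Sigma_i(v,v')$. Take $\alpha=b/v$ and $\beta=b'/v'$, and sum with weights $1/(bb')$. Use (iii), the inequality $\Psi(\alpha,\beta)\geq2\gamma\log\gamma$, and the fact that $v\gamma\geq1$ when $v=v'$. We obtain
\[
\int_\varepsilon^\infty\Var(Z_t)\frac{dt}{t^2}\leq H_2\Bigl(\log\frac1\varepsilon+\max_vS(v)\Bigr)+\varepsilon H^2 .
\]
As in \cite{B}, we remove the range $[\varepsilon,1/n]$ using the lower bound $\Var(Z_t)\geq H_2t-H^2t^2$. What remains is at most $H_2(\log n+\max_v S(v))+H^2/n$. Now divide by $H^2$.
\end{proof}

\subsection{Realizing the candidates}
Let $\kappa$ be the product of $1-1/p$ over the primes dividing some denominator. There are at most $2Qn$ such primes, so $\kappa\gg1/\log n$. Let $\Gamma_t(x)$ be the conditional expectation, given $x$, of the number of pairs of realized candidates $(z,b),(z',b')$ with $z\neq z'$ and $\gcd(b,b')>1$. At most $2Qn^2/P$ pairs of elements of $A$ have denominators with a common factor. So \eqref{eq:pairs} gives
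\begin{equation}\label{eq:Gamma}
\E\Gamma_t\leq2Q(nt)^2/P .
\end{equation}

The next lemma combines Erd\H{o}s's way of making sets of multiples disjoint \cite{E} with a coupling of Chen--Stein type \cite{BHJ}.

\begin{lemma}\label{lm:cond}
For all $x$, all $t\leq1$ and all $0<\sigma\leq1$,
\[
\P(\Omega_t\mid x)\leq e^{-\sigma\kappa Z_t}+\sigma^2\bigl(\Gamma_t+4QZ_t^2/P\bigr).
\]
\end{lemma}

\begin{proof}
Fix $x$. List the fractions occurring in candidates as $z_1,z_2,\ldots$, and keep each of them independently with probability $\sigma$. Let $\mathcal V_i$ be the event that no kept fraction among the first $i$ belongs to a realized candidate. Every $\mathcal V_i$ contains $\Omega_t$.

For a candidate $(z_i,b)$ with $z_i=u/v$, let $\mathcal E_{i,b}$ be the event that $\nu_p(u+vJ)=\nu_p(b)$ for every prime $p\nmid v$ dividing some denominator. This event implies that the candidate is realized, and its probability lies between $\kappa/b$ and $1/b$. For fixed $i$ these events are disjoint.

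View $J$ as its independent residues modulo the prime powers making up $D$. Obtain $J'$ from $J$ by resampling each residue that violates $\mathcal E_{i,b}$, uniformly among the permitted values. Then $J'$ has the law of $J$ given $\mathcal E_{i,b}$, and is independent of the set of resampled primes.

Consider the probability that a candidate $(z_j,b')$ with $j<i$ is realized by $J'$ but not by $J$. If $\gcd(b,b')>1$, we bound it by the probability of realization given $\mathcal E_{i,b}$. If $\gcd(b,b')=1$, some prime factor of $b'$ must have been resampled, which has probability at most $2Q/P$. Also $J'$ realizes the candidate with probability at most $b'^{-1}\prod_{p\mid b'}(1-1/p)^{-1}\leq2/b'$. So in this case the probability is at most $4Q/(Pb')$.

The sum of these bounds over all $(z_j,b')$, multiplied by $\sigma$, is at least $\P(\mathcal V_{i-1})-\P(\mathcal V_{i-1}\mid\mathcal E_{i,b})$. Since $\P(\mathcal V_{i-1})-\P(\mathcal V_i)\geq\sigma\sum_b\P(\mathcal V_{i-1}\cap\mathcal E_{i,b})$, we get
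\[
\P(\mathcal V_i)\leq\Bigl(1-\sigma\kappa\sum_{b}\frac1b\Bigr)\P(\mathcal V_{i-1})+\sigma^2\rho_i ,
\]
where the sum runs over the candidates $(z_i,b)$, and $\sum_i\rho_i\leq\Gamma_t+4QZ_t^2/P$. Iterating proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:height}]
\emph{Small scales.} For $1/n\leq t\leq4Q^5t_1$, combine Chebyshev's inequality for $Z_t$ with Lemma \ref{lm:cond} for $\sigma=1$. By \eqref{eq:Gamma} and Lemma \ref{lm:var},
\[
\P(\Omega_t)\leq4V(t)+e^{-\kappa Ht/2}+O\bigl(Q(nt)^2/P\bigr).
\]
The three terms have integrals $O((\log n\log Q)/n)$, $O(1/(\kappa H))$ and $O(1/n)$ over this range. All are acceptable, as is the contribution of $t\leq1/n$.

\emph{Large scales.} Let $t\in[t_1,2t_1]$ and put $\Phi=Z_t1_{\Omega_t}$. Lemma \ref{lm:cond} with $\sigma=\min(1,Q^2/Z_t)$ gives
\[
\E\Phi^2\leq\kappa^{-2}+e^{-\kappa Q^2}\E Z_t^2+Q^4\,\E\bigl[\Gamma_t+4QZ_t^2/P\bigr]\ll Q^2 .
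\]
In particular $\E\Phi\leq Ht/4$, since $Ht\geq Q^{C+9}$. We can also write
\[
Z_t=\sum_{v/b\in A}\frac1b\sum_{0\leq i<tb}1_{\{\theta(v)<tb-i\}}\prod_{q\mid v}1_{\{\theta(v/q)\notin[i/q,(i+1)/q)\bmod1\}} .
\]
So $\Phi$ is a combination, with coefficients in $[0,1]$, of at most $ne^Q$ cells of complexity $10Q$ on the single generator $D_0$. By Proposition \ref{prop:cells}(a), it is within $n^{-5}$ of a polynomial with at most $\exp(Q^{C+1})$ terms. For each power of two $M\in[Q^5,n]$, Lemma \ref{lm:dil} now gives
\begin{equation}\label{eq:varphi}
\Var\Bigl(\avg_{p\in\cP_M}\Phi(\theta/p)\Bigr)\ll Q^{C+7}/M .
\end{equation}

Let $D_1$ be the least common denominator of $A$, and let $\mathcal F$ be the $\sigma$-algebra generated by $\theta\bmod D_1$. Every $\Omega_s$ is $\mathcal F$-measurable. For $p\in\cP_M$, the sum $Z_t(\theta/p)$ runs over those candidates $(u/v,b)$ at scale $pt$ for which $p\mid u+vJ$. As $p\nmid vD_1$, this condition has conditional probability $1/p$ given $\mathcal F$. So by \eqref{eq:dilate}, on the event $\Omega_{2Mt}$ we have
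\[
\E\Bigl[\avg_{p\in\cP_M}\Phi(\theta/p)\Bigm|\mathcal F\Bigr]=\avg_{p\in\cP_M}\frac{Z_{pt}}p .
\]
Without the restriction to $\Omega_{2Mt}$, the left side has mean at most $Ht/4$ and the right side has mean $Ht$. Hence on $\Omega_{2Mt}$ one of the two is at least $Ht/4$ away from its mean. Chebyshev's inequality and \eqref{eq:varphi} give
\[
\P(\Omega_{2Mt})\ll\avg_{p\in\cP_M}V(pt)+\frac{Q^{-C-11}}M .
\]
Integrating over $t\in[t_1,2t_1]$, we find that
\[
\int_{2Mt_1}^{4Mt_1}\P(\Omega_s)\,ds\ll\int_{Mt_1}^{4Mt_1}V(s)\,ds+\frac1{Qn}.
\]
The intervals on the left cover $[4Q^5t_1,1]$, and there are $O(Q)$ of them. Summing over $M$ and applying Lemma \ref{lm:var} completes the proof.
\end{proof}

\section{The sieve expansion}\label{sec:sieve}

Fix a scale $t\in[1/n,1/2]$ and put $R=1/(2t)$. The Fej\'er kernel of degree $\lfloor R\rfloor$ has mean $1$ and is at least $1/(5t)$ on $[-t/2,t/2]$. Using a translate of it as a majorant for each hit, we see that
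\begin{equation}\label{eq:fejer}
\P(a_1,\ldots,a_j\text{ are all hits})\leq(5t)^j\qquad\text{if $(a_1,\ldots,a_j)$ is $R$-independent.}
\end{equation}

Dependent tuples can be much more likely than this. We therefore use a form of Buchstab's identity that never selects them, in the manner of Whitney's broken circuit expansion \cite{W}. Let $I_a$, $a\in A$, be any $\{0,1\}$-valued functions, and put $F_S=\prod_{a\in S}(1-I_a)$. Order a set $S\subseteq A$ and divide it into consecutive blocks. Starting from $S_0=S$, choose $a_i\in S_{i-1}$ for $i=1,2,\ldots$. At each step, divide the elements of $S_{i-1}$ that precede $a_i$ into three sets:
\begin{itemize}
\item $P_i$, those in the same block as $a_i$;
\item $C_i$, those in earlier blocks that lie in $\cl_R(a_1,\ldots,a_i)$;
\item $S_i$, the rest.
\end{itemize}
Call the resulting tuples $\ba=(a_1,\ldots,a_j)$ \emph{admissible}. They are decreasing and $R$-independent. Put $T_\ba=\prod_{i\leq j}I_{a_i}F_{P_i}F_{C_i}$. Splitting according to the first $a_i$ with $I_{a_i}=1$ gives $F_{S_{i-1}}=1-\sum_{a_i\in S_{i-1}}I_{a_i}F_{P_i}F_{C_i}F_{S_i}$. By iteration, for every $r\geq1$,
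\begin{equation}\label{eq:expand}
F_S=\sum_{j<r}(-1)^j\sum_{|\ba|=j}T_\ba+(-1)^r\sum_{|\ba|=r}T_\ba F_{S_r},
\end{equation}
where the sums run over admissible tuples.

\begin{proof}[Proof of Proposition \ref{prop:void}]
Let $I_a$ indicate that $a$ is a hit. Suppose that $|S|t\leq\lambda\leq(\log n)^2$, and let $r\geq400(\log n)^4$ be an integer. Use $B=\lfloor r^2/(100\lambda)\rfloor$ blocks, each of size at most $\lceil|S|/B\rceil$.

Consider the last sum in \eqref{eq:expand}. In a non-zero term, $a_i$ is the first hit of $S_{i-1}$ in its block, so the blocks of $a_1,\ldots,a_r$ determine the term. The sum is therefore at most $\binom Br$ everywhere. By \eqref{eq:fejer} its mean is at most $(5\lambda)^r/r!$. So its squared $L^2$ norm is at most
\[
\binom Br\frac{(5\lambda)^r}{r!}\leq\Bigl(\frac{5e^2B\lambda}{r^2}\Bigr)^r\leq2^{-r}.
\]

There are at most $n^r$ other terms. Each is, up to sign, the product of $\prod_iI_{a_i}F_{C_i}$ and $F_{S'}$, where $S'=\bigcup_iP_i$. The first factor involves only elements of $\cl_R(\ba)$. For the second we have
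\[
|S'|t\leq r\lambda/B\leq\lambda':=200\lambda^2/r\leq\min(1/2,\lambda^2).
\]
Expand each $F_{S'}$ in the same way, with $\lambda'$ and $r'=4r\lceil\log_2n\rceil$ in place of $\lambda$ and $r$, and continue. After $O(\ell)$ rounds the parameter $\lambda$ is below $t$, so all the sets $S'$ are empty.

By induction from the last round, the total $L^2$ error in the expansion of $F_S$ is at most $2^{-r/2}+n^r2^{1-r'/2}\leq2^{1-r/2}$. Start with $S=A$, $\lambda=(\log n)^2$ and $r=\lceil400(\log n)^4\rceil$. Then the sum $k$ of the values of $r$ over all rounds is $\exp(O(\ell^2))$. We have shown that $1_{\Omega_t}$ is within $n^{-6}$ of a signed sum of at most $n^k$ functions. Each of these is a product of factors $I_a$ and $1-I_a$, with every $a$ in the $R$-closure of one tuple of length at most $k$. It is thus a cell of complexity $(k+6)\log n$, and Proposition \ref{prop:cells}(a) finishes the proof.
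\end{proof}

\section{Spread sets}\label{sec:spread}

We now prove Proposition \ref{prop:spread}. Let $r=\lceil K\ell^2\rceil$, where $K$ is a large absolute constant, and let $s=10r$. Define $\tau$ and $t$ by
\[
\tau=\frac rn=t\prod_{q\leq n^2}\Bigl(1-\frac1q\Bigr),
\]
so that $nt\asymp r\log n$. Put $R=1/(2t)$, $Y=(5nt)^{s+1}$ and $Q=Y^4$. Then $Y$ exceeds every fixed power of $\log n$ and of $e^r$, while $\log Q\ll\ell^3$. If $C_1$ is large enough, $A$ is $Q$-spread.

Call a hit $a$ \emph{primitive} if $\theta(a/q)\geq t/q$ for all $q\leq n^2$. Each $a$ is a primitive hit with probability $\tau$. We claim that
\begin{equation}\label{eq:parallel}
\text{two distinct primitive hits satisfy no relation of height at most $R$.}
\end{equation}
Suppose that $a'/a=k/k'$ in lowest terms, with $k<k'\leq R$, and that $a$ is a primitive hit. Write $\theta(a/k')=(\theta(a)+i)/k'$. Primitivity makes $i$ coprime to $k'$. So $\{ki/k'\}\in[1/k',1-1/k']$, while $0\leq k\theta(a)/k'<t<1/k'$. Hence $\theta(a')\geq1/k'>t$, which proves \eqref{eq:parallel}.

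Call a tuple \emph{generic} if it is $e^Q$-independent. Let $X(\ba)$ be the random set of primitive hits in $A\cap\cl_R(\ba)$. Let $\delta_j$ be the expected number of generic $\ba\in A^j$ that consist of primitive hits and have $|X(\ba)|>j$.

\begin{lemma}\label{lm:growth}
We have $\delta_j\leq1/Y$ for all $j\leq s$.
\end{lemma}

\begin{proof}
Suppose that $\delta_j>1/Y$. By \eqref{eq:parallel}, $j\geq2$. We will construct a short tuple whose closure is too large.

\emph{A weight on dependent tuples.} Say that $\ba$ is \emph{stable} if every hit in $A\cap\cl_{2R^2}(\ba)$ lies in $\cl_R(\ba)$. If $\ba$ is generic and $a\notin\cl_R(\ba)$, then $(\ba,a)$ is $R$-independent. By spreadness and \eqref{eq:fejer}, the expected number of unstable generic $j$-tuples of hits is at most $n^j(n/Q)(5t)^{j+1}\leq Y^{-3}$.

Consider the tuples $(c_0,\ldots,c_j)$ of distinct elements of $A$ for which $\ba=(c_1,\ldots,c_j)$ is generic and some relation of height at most $R$ has non-zero coefficients at $c_0$, $c_1$ and $c_2$. Give such a tuple the weight
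\[
\nu(c_0,\ldots,c_j)=\E\biggl[\frac{1_{\{\text{all $c_i$ are primitive hits and $\ba$ is stable}\}}}{|X(\ba)|}\biggr],
\]
and give all other tuples weight $0$. By \eqref{eq:parallel}, a relation expressing an additional element of $X(\ba)$ involves at least two entries of $\ba$. These are the first two in at least a $1/j^2$ proportion of the orderings. Also $(|X(\ba)|-j)/|X(\ba)|\geq1/(j+1)$ when $|X(\ba)|>j$. So the total weight is at least $1/(2Yj^2(j+1))\geq Y^{-2}$.

We claim that for $i\in\{0,1,2\}$, with the other entries fixed,
\begin{equation}\label{eq:marginal}
\sum_{c_i\in A}\nu(c_0,\ldots,c_j)\leq(5t)^j\leq Y/n^j .
\end{equation}
For $i=0$ this follows at once from \eqref{eq:fejer}. Let $i\in\{1,2\}$, let $\ba'$ be the tuple of fixed entries, and assume that the sum is non-zero. Then $\ba'$ is $R$-independent. Otherwise, eliminating $c_0$ if necessary would give a relation of height at most $2R^2$ in a generic tuple $\ba$.

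Now fix $\theta$. Every $c_i$ that contributes lies in $X(\ba')$. For such $c_i$ we have $\cl_R(\ba')\subseteq\cl_{2R^2}(\ba)$, so stability gives $X(\ba')\subseteq X(\ba)$. The contributions at $\theta$ therefore sum to at most $1$. They vanish unless $\ba'$ consists of hits, so \eqref{eq:marginal} follows from \eqref{eq:fejer}.

\emph{Growing a closure.} Make $A$ a weighted graph by setting
\[
w(a,a')=\sum_{\bc\in A^{j-1}}\bigl(\nu(a,a',\bc)+\nu(a',a,\bc)\bigr).
\]
The total edge weight is at least $Y^{-2}$. By \eqref{eq:marginal} with $i=2$, each edge has weight at most $2Y/n^2$. Repeatedly deleting vertices of small degree leaves a non-empty set $A_0$ in which every weighted degree is at least $1/(Y^2n)$.

Let $B\subseteq A_0$ satisfy $1\leq|B|\leq n/(4Y^3)$. The edges from $B$ to $A_0\setminus B$ then have total weight at least $|B|/(2Y^2n)$. Some $\bc\in A^{j-1}$ accounts for at least $|B|/(2Y^2n^j)$ of this. By \eqref{eq:marginal} with $i=0,1$, each vertex of $A_0\setminus B$ receives at most $2Y/n^j$ of the weight coming from $\bc$. So at least $|B|/(4Y^3)$ vertices of $A_0\setminus B$ lie in $\bigcup_{a\in B}\cl_R(a,\bc)$.

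Start from a single vertex and repeatedly add these new vertices to $B$. After $k\leq\lceil8Y^3\log n\rceil$ steps we have $|B|>n/(4Y^3)>n/Q$. Each step appends $j-1$ generators and multiplies the bound on the coefficients by at most $R$. Thus $B\subseteq\cl_{R^k}(\bv)$ for a tuple $\bv$ of at most $1+jk\leq Q$ elements of $A$. Since $R^k\leq e^Q$, this contradicts spreadness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Apply \eqref{eq:expand} to $S=A$ with singleton blocks, with $I_a$ indicating a primitive hit, and with the odd number $s+1$ in place of $r$. This gives
\[
\P(\Omega_t)\leq\E F_A\leq\sum_{j\leq s}(-1)^j\sum_{|\ba|=j}\E T_\ba .
\]
By spreadness, at most $jn^j/Q$ tuples in $A^j$ are not generic. Those that are admissible have $\E T_\ba\leq(5t)^j$. Every generic decreasing tuple is admissible, and satisfies $T_\ba=\prod_iI_{a_i}$ unless $|X(\ba)|>j$.

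The product $\prod_iI_{a_i}$ is a cell of complexity $(\log n)^2$. For generic $\ba$, Proposition \ref{prop:cells}(b) compares it with the same cell on the standard basis of $\Q^j$. Its mean is therefore $\tau^j+O(e^{-(\log n)^2})$. Using Lemma \ref{lm:growth}, we obtain
\[
\P(\Omega_t)\leq\sum_{j\leq s}(-1)^j\binom nj\tau^j+O\Bigl(\frac sY+\frac{s^2Y}Q+\frac1n\Bigr).
\]
By Bonferroni's inequality the sum is at most $(1-\tau)^n+\binom n{s+1}\tau^{s+1}\leq2e^{-r}$. Hence $\P(\Omega_t)\leq3e^{-r}$.

Let $M\leq n$ be a power of two, and let $\cP$ be the set of primes in $(M,2M]$. By \eqref{eq:dilate}, the average of $1_{\Omega_t}(\theta/p)$ over $p\in\cP$ equals $1$ on $\Omega_{2Mt}$, while its mean is at most $1/2$. Proposition \ref{prop:void}, Lemma \ref{lm:dil} and Chebyshev's inequality give
\[
\P(\Omega_{2Mt})\ll\frac{\log n}M\,e^{O(\ell^2)}e^{-r}+n^{-10}.
\]
The constant in the exponent does not depend on $K$. So for large $K$ the right side is $O(1/(M\log n))$. Consequently
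\[
\E f_A\leq2t+\sum_M2Mt\,\P(\Omega_{2Mt})\ll t\ll\frac{\ell^2\log n}n.\qedhere
\]
\end{proof}

\section{Putting everything together}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keeping the more common sign, we may assume that $A\subseteq\N$. Let $Q=\exp(C_1\ell^3)$. As long as some tuple $\bv$ of at most $Q$ elements of $A$ has more than $n/(2Q)$ remaining elements in $\cl_{e^Q}(\bv)$, remove those elements. This happens at most $2Q$ times. If at least $n/2$ elements survive, they form a $Q$-spread set, and Proposition \ref{prop:spread} applies to it.

Otherwise the removed elements form a set $A'$ with $|A'|\geq n/2$. It lies in $\cl_{e^Q}(\bv)$ for a tuple $\bv$ of length $d\leq Q_1:=2Q^2$. Put $T=\exp(Q_1^C)$. We need a tuple $\bv'\in\Z^d$ with exactly the same relations of height at most $T$ as $\bv$, and with entries of absolute value at most $\exp(Q^{O(1)})$. This is a simple case of a result of Frank and Tardos \cite{FT}, and can be seen as follows.

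By Cramer's rule, the space of solutions to these relations has an integer basis with entries at most $(dT)^d$ in absolute value. There are at most $(3T)^d$ other non-zero integer vectors of height at most $T$. Each defines a linear form that is non-zero on this space, as $\bv$ shows. Some combination of the basis with positive integer coefficients at most $(3T)^d+1$ avoids the kernels of all these forms. Take it as $\bv'$.

Fix a representation of each element of $A'$ in terms of $\bv$, and replace $\bv$ by $\bv'$ in it. This produces a set $A''$ of $|A'|$ distinct non-zero rationals, with numerators and denominators at most $\exp(Q^{O(1)})$. For each $t$, the indicator that $A'$ has no hit is a cell of complexity $Q_1$. Propositions \ref{prop:cells}(b) and \ref{prop:height} now give
\[
\E f_A\leq\E f_{A'}\leq\E f_{A''}+e^{-Q_1}\ll\frac{\log n\log Q}n\ll\frac{\ell^3\log n}n .
\]
The last sentence of the theorem follows from this bound and the example $A=\{1,\ldots,n\}$.
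\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}]
We use the reduction of Alon and Ruzsa. Suppose that the size of the sets $A_i$ is a large constant multiple of $m\log m(\log\log m)^3$, and delete $0$ from each. Theorem \ref{thm:main} gives $\sum_i\E f_{A_i}<1$. So there are an irrational number $\theta$ and elements $a_i\in A_i$ with $\sum_i\{a_i\theta\}<1$. For every non-empty $I\subseteq\{1,\ldots,m\}$, the sum $\sum_{i\in I}\{a_i\theta\}$ lies strictly between $0$ and $1$. Hence $\sum_{i\in I}a_i\neq0$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

Because of the example $A=\{1,\ldots,n\}$, a bound on $\E f_A$ in terms of $|A|$ alone cannot improve Theorem \ref{thm:g} by more than a factor $O((\log\log m)^3)$. We have not removed this factor, and nothing here gives a new lower bound for $g(m)$.

The loss is the factor $\log Q$ in Proposition \ref{prop:height}. It comes from the primes dividing the numerators, through $\varphi(v)/v$. More careful estimates in Sections \ref{sec:sieve} and \ref{sec:spread} may lower the exponent $3$. However, our argument needs $Q\geq\log n$, so it cannot dispose of the last factor $\log\log n$. We expect that the supremum in Theorem \ref{thm:main} has order exactly $(\log n)/n$.

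\end{document}
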